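\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times,mathabx}

\parskip=\medskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Imm}{Im}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\utimes}{\mathbin{\overset{\times}{\cup}}}
\newcommand{\msubord}{\mathbin{\mbox{\frame{$\,\rightthreetimes\,$}}}}
\newcommand{\ID}{\mathcal{ID}^{\utimes}_\ast}

\title{A short proof of the non-commutative wrapping theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54; Secondary 46L53}

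\begin{document}

\begin{abstract}
Anshelevich and Arizmendi found a class $\cL$ of probability measures on which wrapping the line around the circle turns additive free, Boolean, and monotone convolution into the corresponding multiplicative convolutions. We give a short proof of their theorem. Its main step is to observe that two continuous functions on $[0,1]$ have the same Fourier coefficients. Boundary values of analytic functions and Poisson summation are not used, and the structure and closure properties of $\cL$ follow from the argument instead of being needed for it.
\end{abstract}

\maketitle

\section{Introduction}

If $X$ and $Y$ are independent real random variables, then $e^{-iX}$ and $e^{-iY}$ are independent random points of the unit circle $\T$, with product $e^{-i(X+Y)}$. On the level of distributions, this says that the following map sends additive convolution to multiplicative convolution.

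\begin{Defn}
Write $\cP(\R)$ and $\cP(\T)$ for the Borel probability measures on the line and on the circle. The \emph{wrapping} $W(\mu) \in \cP(\T)$ of $\mu \in \cP(\R)$ is the push-forward of $\mu$ under $x \mapsto e^{-ix}$.
\end{Defn}

For non-commuting $X$ and $Y$ the exponential of the sum no longer factors, and in general $W$ does not respect free convolution. Nevertheless, Anshelevich and Arizmendi \cite[Section~4.1]{AA} proved that it respects free, Boolean, and monotone convolution, as well as free subordination, on the class $\cL$ of measures whose reciprocal Cauchy transform $F_\mu$ commutes with translation by $2\pi$. They also determined the image and the fibers of $W$ on $\cL$. At the center of their result is the identity
\begin{equation}
\label{Main}
e^{i F_\mu(z)} = \eta_{W(\mu)}(e^{iz}), \qquad \mu \in \cL.
\end{equation}
The case of the Cauchy distribution goes back to Biane \cite{Biane}, and a related homomorphism between freely infinitely divisible laws was constructed by C\'ebron \cite{Cebron}. The theorem has since been applied to unitary free L\'evy processes by Arizmendi and Hasebe \cite{AH}; for wrapping in bi-free probability, see \cite{HH}.

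The only earlier proof we know is the one in \cite{AA}. There, $\mu$ is expressed by Stieltjes inversion, the boundary limit is exchanged with the sum over all translates by $2\pi\Z$, the sum is evaluated by Poisson summation, and the outcome is compared with the inversion formula on the circle. Two facts about $\cL$ are established beforehand: a representation of $F_\mu$, obtained by removing a singularity with the help of Picard's theorem, and the closure of $\cL$ under each of the operations.

In this note we derive \eqref{Main} directly from the definition of $\cL$. That definition says that the sequences
\[
\left( \frac{i}{F_\mu(z + 2\pi n)} \right)_{n \in \Z}
\qquad \text{and} \qquad
\left( \frac{i}{F_\mu(z) + 2\pi n} \right)_{n \in \Z}
\]
coincide. One elementary integral exhibits them as the Fourier coefficients of two continuous functions on $[0,1]$. The functions are therefore equal, and their equality at the point $0$ is \eqref{Main}. The integral itself is classical: it underlies the textbook Fourier series derivation of Euler's partial fraction expansion of the cotangent. Here, however, no series has to be summed.

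Once \eqref{Main} is proved first, both preliminary facts can be dropped. There is no singularity to remove, because $\eta_{W(\mu)}$ is analytic in the whole disk. Closure is automatic, because an identity of the form \eqref{Main} can only hold for a measure in $\cL$. The remaining steps, namely taking a logarithm of $\eta_\nu(w)/w$ and exponentiating the formulas which define the convolutions, follow \cite{AA}.

Section~\ref{Section:Background} fixes notation. In Section~\ref{Section:Class} we define $\cL$ and describe the lifts of a measure on the circle. Section~\ref{Section:Transformation} contains the Fourier argument and the full result of Anshelevich and Arizmendi, Theorems~\ref{Thm:Wrapping} and~\ref{Thm:Homomorphism}. In Section~\ref{Section:Application}, which is not needed for the proof, we use the other points of $[0,1]$ to compute the characteristic function of every measure in $\cL$.

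\section{Background}
\label{Section:Background}

We recall the standard descriptions of the objects which appear in the theorems. None of the facts quoted here involves $W$ or $\cL$. The upper half-plane is denoted by $\C^+$ and the open unit disk by $\D$.

\subsection{Transforms on the line}

For $\mu \in \cP(\R)$, the function $F_\mu$ is given by
\[
\frac{1}{F_\mu(z)} = \int_\R \frac{d\mu(x)}{z - x}, \qquad z \in \C^+.
\]
By \cite[Proposition~5.2]{BV93}, $\mu \mapsto F_\mu$ is a bijection from $\cP(\R)$ onto the set of analytic maps $F : \C^+ \to \C^+$ such that
\begin{equation}
\label{Normalization}
\lim_{y \to \infty} \frac{F(iy)}{iy} = 1.
\end{equation}
On a truncated cone $\set{x + iy : y > \max(\abs{x}, M)}$, with $M$ depending on $\mu$, the map $F_\mu$ has an analytic right inverse $F_\mu^{-1}$ with values in $\C^+$, and $F_\mu^{-1}(z)/z \to 1$ as $z \to \infty$ in the cone \cite[Section~5]{BV93}.

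The monotone \cite{Muraki}, Boolean \cite{SW}, and free \cite{BV93} additive convolutions, and the subordination distribution $\mu_1 \boxright \mu_2$ (for whose existence see \cite{Biane,BB}), are the probability measures determined by
\begin{align*}
F_{\mu_1 \rhd \mu_2}(z) & = F_{\mu_1}(F_{\mu_2}(z)), \\
F_{\mu_1 \uplus \mu_2}(z) & = F_{\mu_1}(z) + F_{\mu_2}(z) - z, \\
F_{\mu_1 \boxplus \mu_2}^{-1}(z) & = F_{\mu_1}^{-1}(z) + F_{\mu_2}^{-1}(z) - z, \\
F_{\mu_2}(F_{\mu_1 \boxright \mu_2}(z)) & = F_{\mu_1 \boxplus \mu_2}(z).
\end{align*}
The third equation holds on a truncated cone, and the others on $\C^+$.

\subsection{Transforms on the circle}

For $\nu \in \cP(\T)$, the function $\eta_\nu$ is given by
\begin{equation}
\label{Eta}
\frac{1}{1 - \eta_\nu(w)} = \int_\T \frac{d\nu(\zeta)}{1 - w \zeta}, \qquad w \in \D.
\end{equation}
It is analytic, satisfies $\abs{\eta_\nu(w)} \leq \abs{w}$, and determines $\nu$. If $\eta_\nu'(0) \neq 0$, then $\eta_\nu^{-1}$ denotes its local inverse at $0$.

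The monotone \cite{Bercovici}, Boolean \cite{Franz}, and free \cite{Voiculescu} multiplicative convolutions, and the subordination distribution $\nu_1 \msubord \nu_2$ (see again \cite{Biane,BB}), are the probability measures determined by
\begin{align*}
\eta_{\nu_1 \circlearrowright \nu_2}(w) & = \eta_{\nu_1}(\eta_{\nu_2}(w)), \\
\eta_{\nu_1 \utimes \nu_2}(w) & = \eta_{\nu_1}(w) \, \eta_{\nu_2}(w) / w, \\
\eta_{\nu_1 \boxtimes \nu_2}^{-1}(w) & = \eta_{\nu_1}^{-1}(w) \, \eta_{\nu_2}^{-1}(w) / w, \\
\eta_{\nu_1 \msubord \nu_2}(w) & = \eta_{\nu_2}^{-1}(\eta_{\nu_1 \boxtimes \nu_2}(w)).
\end{align*}
In the last two equations $w$ is near $0$, and one assumes that $\eta_{\nu_1}'(0) \, \eta_{\nu_2}'(0) \neq 0$. This product equals $\eta_{\nu_1 \boxtimes \nu_2}'(0)$.

Finally, $\ID$ is the set of $\utimes$-infinitely divisible measures other than the Haar measure. By \cite[Theorem~3.6 and its proof]{Franz},
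\begin{equation}
\label{ID}
\nu \in \ID \quad \Longleftrightarrow \quad \text{the only zero of $\eta_\nu$ in $\D$ is a simple zero at $0$.}
\end{equation}

\section{The class $\cL$ and lifts}
\label{Section:Class}

\begin{Defn}
Following \cite{AA}, let
\[
\cL = \set{\mu \in \cP(\R) : F_\mu(z + 2\pi) = F_\mu(z) + 2\pi \text{ for all } z \in \C^+}.
\]
The \emph{class of $\mu \in \cL$ modulo $\delta_{2\pi}$} is the set of its translates $\mu \ast \delta_{2\pi n}$, $n \in \Z$.
\end{Defn}

\begin{Defn}
A measure $\mu \in \cP(\R)$ is a \emph{lift} of $\nu \in \cP(\T)$ if
\begin{equation}
\label{Lift}
e^{i F_\mu(z)} = \eta_\nu(e^{iz})
\end{equation}
for all $z \in \C^+$. Both sides are analytic, so it is enough that \eqref{Lift} hold on a set with an accumulation point in $\C^+$.
\end{Defn}

Since $z \mapsto e^{iz}$ maps $\C^+$ onto $\D \setminus \set{0}$, a given $\mu$ is a lift of at most one $\nu$.

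\begin{Lemma}
\label{Lemma:Lifts}
A measure $\nu \in \cP(\T)$ has a lift if and only if $\nu \in \ID$. In that case its lifts belong to $\cL$ and form exactly one class modulo $\delta_{2\pi}$.
\end{Lemma}

\begin{proof}
Let $\mu$ be a lift of $\nu$. By \eqref{Lift}, $\eta_\nu$ has no zeros in $\D \setminus \set{0}$. If $m$ is the order of its zero at $0$, then
\[
\Imm F_\mu(iy) = - \log \abs{\eta_\nu(e^{-y})} = m y + O(1), \qquad y \to \infty.
\]
So $m = 1$ by \eqref{Normalization}, and $\nu \in \ID$ by \eqref{ID}.

Now let $\nu \in \ID$. By \eqref{ID} we can write $\eta_\nu(w) = w e^{i f(w)}$ with $f$ analytic in $\D$, and $\Imm f \geq 0$ because $\abs{\eta_\nu(w)} \leq \abs{w}$. As $\C^+$ is connected, the continuous solutions $H$ of $e^{i H(z)} = \eta_\nu(e^{iz})$ are precisely
\begin{equation}
\label{Solutions}
H_n(z) = z + f(e^{iz}) - 2\pi n, \qquad n \in \Z.
\end{equation}
Each $H_n$ is an analytic self-map of $\C^+$ which satisfies \eqref{Normalization} and commutes with translation by $2\pi$. Thus $H_n = F_{\lambda_n}$ with $\lambda_n \in \cL$, and the $\lambda_n$ are all the lifts of $\nu$. Lastly, $H_n(z) = H_0(z - 2\pi n)$, which means that $\lambda_n = \lambda_0 \ast \delta_{2\pi n}$.
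\end{proof}

\section{The transformation}
\label{Section:Transformation}

\subsection{The exponential identity}

\begin{Prop}
\label{Prop:Key}
Every $\mu \in \cL$ is a lift of $W(\mu)$.
\end{Prop}

\begin{proof}
For $z \in \C^+$ and $0 \leq s \leq 1$, put
\[
k_z(s) = \frac{e^{isz}}{1 - e^{iz}},
\qquad \text{so that} \qquad
\int_0^1 k_z(s) \, e^{2\pi i n s} \,ds = \frac{i}{z + 2\pi n}, \quad n \in \Z.
\]
Fix $z$. Since $\abs{k_{z-x}(s)} \leq (1 - e^{-\Imm z})^{-1}$ for real $x$, the function $g(s) = \int_\R k_{z-x}(s) \,d\mu(x)$ is continuous on $[0,1]$. By Fubini's theorem and the definition of $\cL$,
\[
\int_0^1 g(s) \, e^{2\pi i n s} \,ds
= \int_\R \frac{i \,d\mu(x)}{z + 2\pi n - x}
= \frac{i}{F_\mu(z + 2\pi n)}
= \frac{i}{F_\mu(z) + 2\pi n}.
\]
So $g$ and $k_{F_\mu(z)}$ have the same Fourier coefficients. They agree almost everywhere, and hence, by continuity, on the whole closed interval:
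\begin{equation}
\label{Kernel}
\int_\R \frac{e^{is(z-x)}}{1 - e^{iz} e^{-ix}} \,d\mu(x) = \frac{e^{i s F_\mu(z)}}{1 - e^{i F_\mu(z)}}, \qquad 0 \leq s \leq 1.
\end{equation}
In view of \eqref{Eta}, the case $s = 0$ reads
\[
\frac{1}{1 - \eta_{W(\mu)}(e^{iz})} = \frac{1}{1 - e^{i F_\mu(z)}}. \qedhere
\]
\end{proof}

\begin{Thm}
\label{Thm:Wrapping}
For $\mu \in \cP(\R)$ and $\nu \in \cP(\T)$,
\begin{equation}
\label{Criterion}
\mu \text{ is a lift of } \nu \quad \Longleftrightarrow \quad \mu \in \cL \text{ and } W(\mu) = \nu.
\end{equation}
In particular, $e^{i F_\mu(z)} = \eta_{W(\mu)}(e^{iz})$ for all $\mu \in \cL$ and $z \in \C^+$. Moreover, $W(\cL) = \ID$, and the fibers of $W : \cL \to \ID$ are exactly the classes modulo $\delta_{2\pi}$.
\end{Thm}

\begin{proof}
The implication from right to left is Proposition~\ref{Prop:Key}. If $\mu$ is a lift of $\nu$, then $\mu \in \cL$ by Lemma~\ref{Lemma:Lifts}. So $\mu$ is also a lift of $W(\mu)$, whence $W(\mu) = \nu$. Given \eqref{Criterion}, the assertions about the image and the fibers restate Lemma~\ref{Lemma:Lifts}.
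\end{proof}

\subsection{Homomorphism properties}

\begin{Thm}
\label{Thm:Homomorphism}
Let $(\star, \diamond)$ be any of the four pairs of operations
\[
(\rhd, \circlearrowright), \qquad (\uplus, \utimes), \qquad (\boxplus, \boxtimes), \qquad (\boxright, \msubord).
\]
For all $\mu_1, \mu_2 \in \cL$,
\begin{equation}
\label{Homomorphism}
\mu_1 \star \mu_2 \in \cL \qquad \text{and} \qquad W(\mu_1 \star \mu_2) = W(\mu_1) \diamond W(\mu_2).
\end{equation}
The operation $\star$ is well defined on classes modulo $\delta_{2\pi}$. For all $\nu_1, \nu_2 \in \ID$ we have $\nu_1 \diamond \nu_2 \in \ID$ and, with pre-images taken in $\cL$,
\[
W^{-1}(\nu_1 \diamond \nu_2) = W^{-1}(\nu_1) \star W^{-1}(\nu_2) \mod \delta_{2\pi}.
\]
For each of the three convolutions, $W$ therefore induces a semigroup isomorphism from $\cL$ modulo $\delta_{2\pi}$ onto $\ID$.
\end{Thm}

\begin{proof}
For $j = 1, 2$, write $\nu_j = W(\mu_j)$, $F_j = F_{\mu_j}$, and $\eta_j = \eta_{\nu_j}$. By Theorem~\ref{Thm:Wrapping} and \eqref{ID},
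\begin{equation}
\label{Given}
e^{i F_j(z)} = \eta_j(e^{iz}) \quad \text{on } \C^+, \qquad \eta_j'(0) \neq 0.
\end{equation}
By \eqref{Criterion}, both claims in \eqref{Homomorphism} follow once we check that $\mu_1 \star \mu_2$ is a lift of $\nu_1 \diamond \nu_2$.

For the monotone and Boolean convolutions, this is immediate from \eqref{Given}:
\[
e^{i F_1(F_2(z))} = \eta_1(\eta_2(e^{iz})),
\qquad
e^{i (F_1(z) + F_2(z) - z)} = \frac{\eta_1(e^{iz}) \, \eta_2(e^{iz})}{e^{iz}}.
\]

For the free convolution, write $F = F_{\mu_1 \boxplus \mu_2}$ and $\eta = \eta_{\nu_1 \boxtimes \nu_2}$. The point $\exp(i F_j^{-1}(iy))$ tends to $0$ as $y \to \infty$, and by \eqref{Given}, $\eta_j$ maps it to $e^{-y}$. For large $y$ it is therefore equal to $\eta_j^{-1}(e^{-y})$, and so
\[
e^{i F^{-1}(iy)}
= e^{i (F_1^{-1}(iy) + F_2^{-1}(iy) - iy)}
= \frac{\eta_1^{-1}(e^{-y}) \, \eta_2^{-1}(e^{-y})}{e^{-y}}
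= \eta^{-1}(e^{-y}).
\]
Applying $\eta$, we get $\eta(e^{iz}) = e^{-y} = e^{i F(z)}$ at the points $z = F^{-1}(iy)$. These points form a non-constant curve in $\C^+$, so $\eta(e^{iz}) = e^{i F(z)}$ on all of $\C^+$.

For subordination, write $\omega = F_{\mu_1 \boxright \mu_2}$. By \eqref{Given} and the free case,
\[
\eta_2(e^{i \omega(iy)}) = e^{i F_2(\omega(iy))} = e^{i F(iy)} = \eta(e^{-y}).
\]
Since $e^{i \omega(iy)} \to 0$ by \eqref{Normalization}, for all large $y$ we obtain
\[
e^{i \omega(iy)} = \eta_2^{-1}(\eta(e^{-y})) = \eta_{\nu_1 \msubord \nu_2}(e^{-y}).
\]
This is \eqref{Lift} on a half-line, and \eqref{Homomorphism} is proved in all four cases.

Finally, let $\nu_1, \nu_2 \in \ID$, and choose any pre-images $\mu_1, \mu_2 \in \cL$. By \eqref{Homomorphism} and Theorem~\ref{Thm:Wrapping}, $\nu_1 \diamond \nu_2$ lies in $\ID$, and the fiber over it is the class of $\mu_1 \star \mu_2$. In particular this class does not depend on the choice of pre-images, which gives the remaining statements.
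\end{proof}

\section{An application}
\label{Section:Application}

So far we have used \eqref{Kernel} only at $s = 0$. The other values of $s$ give the whole characteristic function $\widehat{\mu}(t) = \int_\R e^{-itx} \,d\mu(x)$. Note that by Proposition~\ref{Prop:Key} and \eqref{Solutions}, each $\mu \in \cL$ has the representation found in \cite[Section~3]{AA}: $F_\mu(z) = z + f(e^{iz})$, with $f$ analytic in $\D$ and $\Imm f \geq 0$.

\begin{Cor}
Let $\mu \in \cL$, and let $f$ be as above. For $0 \leq s \leq 1$ and $w \in \D$,
\[
\sum_{m=0}^\infty \widehat{\mu}(s + m) \, w^m = \frac{e^{i s f(w)}}{1 - w e^{i f(w)}}.
\]
In particular, if $f(0) = -a + ib$ with $a, b$ real, then $\widehat{\mu}(t) = e^{-iat - b \abs{t}}$ for $\abs{t} \leq 1$.
\end{Cor}

\begin{proof}
Divide \eqref{Kernel} by $e^{isz}$, put $w = e^{iz}$, and expand the integrand in a geometric series, which converges uniformly in $x$. This proves the formula for $w \neq 0$. Letting $w \to 0$ gives $\widehat{\mu}(s) = e^{i s f(0)}$, and $\widehat{\mu}(-s)$ is the complex conjugate of $\widehat{\mu}(s)$.
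\end{proof}

If $b = 0$, then $f$ is constant by the minimum principle, and $\mu = \delta_a$. Otherwise, the average of $n$ classically independent samples from $\mu$ has characteristic function $\widehat{\mu}(t/n)^n$, which on $[-n, n]$ is exactly that of the Cauchy law with center $a$ and scale $b$. This sharpens the observation in \cite[Section~3]{AA} that such $\mu$ lie in the classical domain of attraction of a Cauchy law.

\end{document}
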